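\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,tikz-cd,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{\sc Example}
\newtheorem{remark}[definition]{\sc Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Ainf}{\ensuremath{\mathrm{A}_\infty}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fuk}{\mathrm{Fuk}^{\#}}
\newcommand{\Symp}{\mathsf{Symp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}

\title[The symmetric monoidal structure of Fukaya categories]{The symmetric monoidal structure of Fukaya categories and \\ the tensor product of Lagrangian correspondences}
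\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct K\"unneth functors for the Fukaya categories of closed monotone symplectic manifolds which are coherently associative, commutative and compatible with Lagrangian correspondences. In particular, they intertwine the tensor product of the \Ainf-functors of two correspondences with the \Ainf-functor of their product. This solves a problem of Laplante-Anfossi and Mazuir in the monotone case. We deduce that the cartesian product makes Lagrangian correspondences into a symmetric monoidal $(\infty,2)$-category, in which every closed monotone symplectic manifold is fully dualizable and has its quantum cohomology as dimension. We work over a Novikov field of characteristic two.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Fukaya category of a symplectic manifold is an \Ainf-category, because the disks which define its operations are parametrized by the associahedra \cite{Sei08}. Quilted disks are parametrized by the multiplihedra, and S. Ma'u, K. Wehrheim and C. Woodward used them to attach an \Ainf-functor $\Phi_L:\Fuk(M_0)\rightsquigarrow\Fuk(M_1)$ to a monotone Lagrangian correspondence $L\subset M_0^-\times M_1$ \cite{MWW18}. Here $\Fuk(M)$ is the extended Fukaya category, whose objects are chains of correspondences from the point to $M$.

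Both families of polytopes have cellular diagonals. Those of the associahedra define a tensor product of \Ainf-categories \cite{SU04,MS06,MTTV21}. G. Laplante-Anfossi and T. Mazuir constructed a compatible diagonal of the multiplihedra, and with it an explicit tensor product of \Ainf-functors \cite{LAM23}. They showed that no diagonal is strictly compatible with composition, so that only a homotopy coherent monoidal structure can be expected; see \cite{Orn24,Tan24} for later work on the algebraic side. They end their article by asking whether the algebraic product matches the geometric one, that is, whether the square
\begin{equation}\label{eq:square}\tag{$\ast$}
\begin{tikzcd}[column sep=11ex]
\Fuk(M_0)\otimes\Fuk(N_0)\arrow[r,"\Phi_L\otimes\Phi_{L'}"]\arrow[d] & \Fuk(M_1)\otimes\Fuk(N_1)\arrow[d]\\
\Fuk(M_0\times N_0)\arrow[r,"\Phi_{L\times L'}"] & \Fuk(M_1\times N_1)
\end{tikzcd}
\end{equation}
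commutes up to homotopy, the vertical arrows being K\"unneth functors.

This square is the first of infinitely many coherence conditions. Together they say that symplectic manifolds form a \emph{symmetric monoidal} higher category, on which the Fukaya category is a lax symmetric monoidal functor. Such a structure is used as a guiding principle in \cite{Pas18}, for instance. K\"unneth theorems for two factors are due to L. Amorim \cite{Amo17} and K. Fukaya \cite{Fuk25}, and to S. Ganatra, J. Pardon and V. Shende in the wrapped case \cite{GPS24}. The composition of correspondences was treated in cohomology in \cite{WW10}, and at the chain level in \cite{MWW18,Fuk25} and in the program of N. Bottman \cite{AB24,BW24}. To our knowledge, none of these works provides a coherent symmetric monoidal structure.

We construct this structure for closed monotone symplectic manifolds and for closed symplectically aspherical ones. We prove the following.
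\begin{enumerate}
\item Extended Fukaya categories have dg models with cohomologically fully faithful K\"unneth functors. These functors are associative, commutative and compatible with the composition of correspondences, up to isomorphisms which satisfy all coherence conditions strictly (Theorem~\ref{thm:kunneth}).
\item The square \eqref{eq:square} commutes up to natural quasi-isomorphism (Theorem~\ref{thm:square}).
\item The cartesian product makes Lagrangian correspondences into a symmetric monoidal $(\infty,2)$-category in which every object is fully dualizable (Theorem~\ref{thm:symp}). The dimension of a manifold is its quantum cohomology (Proposition~\ref{prop:trace}).
\end{enumerate}
Point~(3) is the hypothesis of the cobordism hypothesis, which turns it into a fully extended two-dimensional field theory. It requires no smoothness or generation property of the Fukaya category.

The proof has three ingredients. We first replace chains of correspondences by graphs, so that products become disjoint unions. All the structure in Point~(1) is then encoded by an operad of graph rewritings, on which the symmetric groups act freely. We next resolve this operad by chains of pseudo-holomorphic foams, which are quilts whose seams may have any number of sheets; such objects were proposed in \cite{CHM24}. Transversality is not stable under the shuffle product of chains. We replace it by a bound on indices, in the manner of the allowable chains of \cite{GM80}, which is stable under products and suffices for counting. We finally rectify the resulting algebra. The idea of letting all Floer data act at once, and then applying a bar construction, is taken from M. Abouzaid, Y. Groman and U. Varolgunes \cite{AGV24,AGV26}.

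Our complexes are ungraded and of characteristic two. Correspondences are composed formally, as in \cite{WW10,MWW18}, so that no strip is ever shrunk. We use no virtual techniques: the square \eqref{eq:square} for arbitrary closed symplectic manifolds, and the comparison with the K\"unneth functor of \cite{Fuk25}, are not treated here.

\subsection*{Layout}
Section~\ref{sec:graphs} is devoted to graphs and rewritings, and Section~\ref{sec:foams} to foams. The chain-level operations are constructed in Section~\ref{sec:chains}. Theorems~\ref{thm:kunneth} and~\ref{thm:square} are proved in Section~\ref{sec:tensor}, and Theorem~\ref{thm:symp} in Section~\ref{sec:symp}. Section~\ref{sec:appl} contains applications.

\subsection*{Conventions}
Let $\Lambda$ be the field of series $\sum a_iT^{E_i}$ with $a_i\in\FF$, $E_i\in\RR$ and $E_i\to+\infty$. A complex over $\Lambda$ is a vector space with a square-zero endomorphism. When a grading is needed we pass to the associated $1$-periodic complex. Simplicial chains are unnormalized and have coefficients in $\FF$. Operads are colored and symmetric.

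\section{Lagrangian graphs and their rewritings}\label{sec:graphs}

We introduce Lagrangian graphs, their Floer complexes, and the matchings which index the operations between these complexes. The two properties of the operad of rewritings that we need are proved in Proposition~\ref{prop:operad}.

\subsection{Lagrangian graphs}

Fix $\tau\geq0$. Our symplectic manifolds are closed and connected, with $[\omega]=2\tau c_1$ on $\pi_2(M)$. Our Lagrangians are closed, connected and orientable, with $[\omega]=\tau\mu$ on $\pi_2(M,L)$, where $\mu$ is the Maslov index. These classes are stable under products and under the conjugation $M^-=(M,-\omega)$, and they contain the diagonals. A non-constant pseudo-holomorphic disk or sphere has Maslov index at least $2$, and there is none if $\tau=0$.

Let $w(L)\in\FF$ be the number of disks of Maslov index $2$ through a generic point of $L$. For generic data, the Floer differential of a pair $(L,L')$ satisfies
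\begin{equation}\label{eq:oh}
\partial^2=(w(L)+w(L'))\,T^{2\tau}\,\id\ ,
\end{equation}
see \cite{Oh93} and \cite[Section 2]{She16}. The number $w$ is additive under products and invariant under conjugation. It vanishes on diagonals, since spheres of Chern number $1$ miss a generic point.

A \emph{label} is a pair $(M,w)$ with $w\in\FF$. A \emph{Lagrangian of} $(M,w)$ is a Lagrangian $L\subset M$ with $w(L)=w$. We set $(M,w)^-=(M^-,w)$ and $(M,w)\times(N,w')=(M\times N,w+w')$, and we drop $w$ from the notation. A \emph{labeled set} is a finite set $S$ with a label $M_s$ for each element. Its conjugate is denoted by $S^-$.

\begin{definition}[Lagrangian graph]
A \emph{graph} consists of
\begin{itemize}[leftmargin=*]
\item a finite non-empty set of vertices;
\item for each vertex $v$, a possibly empty labeled set of \emph{half-edges} at $v$, and a Lagrangian $L_v$ of the product $M_v$ of their labels;
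\item a set of disjoint pairs of half-edges with conjugate labels, called \emph{edges}.
\end{itemize}
The unpaired half-edges are the \emph{legs}. An \emph{$S$-graph} is a graph whose legs are identified with the labeled set $S$. A graph without legs is \emph{closed}.
\end{definition}

Conjugating all labels turns an $S$-graph $G$ into an $S^-$-graph $G^-$. For two $S$-graphs $G$ and $G'$, we let $\la G,G'\ra$ be the closed graph obtained from $G^-\sqcup G'$ by joining corresponding legs.

We write $G:S\to T$ when $G$ is an $(S^-\sqcup T)$-graph. For $G':T\to U$, joining the legs indexed by $T$ gives a graph $G'G:S\to U$. A \emph{diagonal vertex} is a bivalent vertex with Lagrangian $\Delta_M\subset M^-\times M$. We denote by $O$ the graph with one vertex and no half-edge, and by $e_S:S\to S$ the disjoint union of $O$ and of one diagonal vertex for each $s\in S$.

\subsection{Floer complexes}

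For a closed graph $\Gamma$, let $M_\Gamma$ be the product of the labels of all half-edges. It contains the Lagrangian $L_\Gamma=\prod_vL_v$ and the product $\Delta_\Gamma$ of the diagonals of the edges. Both have $w=0$, because each edge contributes twice to $w(L_\Gamma)$.

A \emph{subdivision} $\Gamma^+$ of $\Gamma$ is obtained by inserting diagonal vertices on edges. Consider a strip $I\times[0,1]\to M_{\Gamma^+}$, with coordinates $(s,t)$, with boundary on $L_{\Gamma^+}$ at $t=0$ and on $\Delta_{\Gamma^+}$ at $t=1$. We call it a \emph{folded strip}. By reflection along the diagonal conditions, it unfolds into one strip for each edge of $\Gamma$. An edge which has been divided into $n$ parts gives a strip of width $2n$.

A \emph{datum} is a $t$-dependent pair $(H,J)$ of a Hamiltonian and a compatible almost complex structure on $M_{\Gamma^+}$. It is \emph{split} if it comes from one smooth $t$-dependent pair on each unfolded strip. It is \emph{regular} if the chords from $L_{\Gamma^+}$ to $\Delta_{\Gamma^+}$ are non-degenerate, all Floer strips are regular, and $\partial^2=0$. Regular data exist by \cite{FHS95,Oh93} and \eqref{eq:oh}. We do not require them to be split.

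\begin{definition}[End]
An \emph{end} $c$ over $\Gamma$ is a subdivision $\Gamma^+$ together with a smooth path of data $(D^r)_{r\in[0,1]}$ such that $D^0$ is split and $D^1$ is regular. We denote by $CF(c)$ the Floer complex of $(L_{\Gamma^+},\Delta_{\Gamma^+})$ for $D^1$, over $\Lambda$.
\end{definition}

The product of ends $c$ and $c'$ over $\Gamma$ and $\Gamma'$ is an end over $\Gamma\sqcup\Gamma'$, with complex $CF(c)\otimes CF(c')$.

\subsection{Matchings}

\begin{definition}[Matching]
Let $c_0,\ldots,c_k$ be ends over $\Gamma_0,\ldots,\Gamma_k$, with $k\geq0$. A \emph{matching} $m:(c_1,\ldots,c_k)\to c_0$ is a partition of the vertices of $\Gamma_0^-\sqcup\Gamma_1\sqcup\cdots\sqcup\Gamma_k$ into pairs $\{v,v'\}$, each with a bijection between the half-edges at $v$ and at $v'$ which conjugates the labels and identifies $L_v$ with $L_{v'}$.
\end{definition}

The pairs of vertices are the \emph{seams} of $m$, the pairs of matched half-edges are its \emph{sides}, and the edges of the $\Gamma_i$ are its \emph{cuts}. Every half-edge lies in one side and in one cut. Sides and cuts therefore form disjoint cycles, called \emph{patches}. We think of a patch as a polygon whose corners are half-edges.

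Consider a rooted tree with a matching at each node, such that the two ends which meet along each internal edge coincide. Its \emph{gluing graph} has one vertex for each patch of each matching, and one edge for each cut carried by an internal edge of the tree.

\begin{definition}[Admissible tree]
A tree of matchings is \emph{admissible} if its gluing graph is a forest, and if concatenating the seams creates no closed loop.
\end{definition}

The concatenated seams of an admissible tree define its \emph{composite} matching. The polygons glue to disks, and these disks are the patches of the composite. A tree is admissible if and only if a given subtree, and the tree obtained by composing this subtree, are both admissible. When the tree with two nodes $m$ and $m'$ is admissible, we denote its composite by $m\circ_im'$.

\subsection{The operad of rewritings}

Let $K$ and $K'$ be two $T$-graphs. A \emph{copy} of $K$ in a graph $X$ is an injection of the vertices of $K$ into those of $X$, with bijections between their half-edges, which preserves labels and Lagrangians and sends edges to edges. We \emph{replace} this copy by $K'$ by removing it and inserting $K'$, where each leg of $K'$ takes the place of the corresponding leg of $K$.

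\begin{definition}[Rewriting]
A \emph{rewriting} of an $S$-graph $G$ into an $S$-graph $G'$, with inputs $(G_i,G_i')_{1\leq i\leq k}$, is a sequence of $S$-graphs $G=X_0,X_1,\ldots,X_k$ together with an isomorphism $X_k\cong G'$. Each step replaces a copy of some $G_i$ by $G_i'$, and each index $i$ is used once.
\end{definition}

In a rewriting, every vertex is born in $G$ or in some $G_i'$, and dies in $G'$ or in some $G_i$. Pairing births with deaths defines a matching from the $\la G_i,G_i'\ra$ to $\la G,G'\ra$.

The colors of the \emph{operad of rewritings} $\Op$ are the quadruples $(S,G,G',c)$, where $G$ and $G'$ are $S$-graphs and $c$ is an end over $\la G,G'\ra$. Its operations are the matchings which come from a rewriting. Two rewritings with the same matching thus define the same operation.

\begin{proposition}\label{prop:operad}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Every composite $o\circ_io'$ of operations of $\Op$ is admissible and belongs to $\Op$.
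\item The symmetric group $\mathbb{S}_k$ acts freely on the set of operations of arity $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Follow an edge or a leg through a rewriting. At the step $i$, the edges of $G_i$ die, the edges of $G'_i$ are born, and all other edges and legs persist. Call \emph{wire} the whole history of an edge or of a leg. The wires are exactly the patches. The wire of an edge has one cut at its birth and one at its death. The wire of a leg has exactly one cut in the output. All other cuts of a wire occur when it passes through a leg of an input.

The gluing graph of $o$ and $o'$ is bipartite, and its edges are those of $\la G_i,G_i'\ra$. An edge which comes from a leg of $G_i$ leads to the wire of a leg of $o'$, which has degree one. Remove these edges. The remaining ones are deaths and births of wires of $o$ at the step $i$. No wire is born and dies at the same step, so every wire of $o$ now has degree at most one. The gluing graph is therefore a forest. Likewise, a seam of $o$ meets the $i$-th input at most once, so no closed seam appears. Performing the rewriting $o'$ inside the copy of $G_i$ gives a rewriting with matching $o\circ_io'$. This proves Point~(1).

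Let a permutation $\pi$ fix an operation, and choose a rewriting which represents it. We show that $\pi(i)=i$ by induction on the step at which $i$ is used. The graph $G_i$ has a vertex. It is matched with a vertex of $G$, or of some $G_j'$ used earlier. The latter vertex is fixed by $\pi$, hence so is the former, and $\pi(i)=i$.
\end{proof}

\section{Pseudo-holomorphic foams}\label{sec:foams}

We attach to every matching $m$ a simplicial set $\X(m)$ of possibly broken foams. It is a Boardman--Vogt construction \cite{BV73}, in which the regular data $D^1$ are switched on along the long necks.

\subsection{Pieces}

Near a corner of a patch we use the coordinates $(s,t)$ of the folded strip, with $s$ increasing away from an input cut and towards an output cut. They orient the patch. Passing from a corner to the next one either preserves both the orientation and the label, or reverses the orientation and conjugates the label. The Cauchy--Riemann equation on a patch is hence independent of the corner used to orient it and to name its target.

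For an end $c$, let $\Kc_c$ be the space of smooth functions on $\RR\times[0,1]\times M_{\Gamma^+}$ supported in $[\frac14,\frac34]^2\times M_{\Gamma^+}$. We set $\Kc_c=0$ if $\Gamma$ has no edge.

\begin{definition}[Piece]
A \emph{piece} of type $m$ consists of an element $\kappa\in\Kc_c$ for each end $c$ of $m$ and, for each patch, of a compact polygon with a Riemannian metric, a Hamiltonian-valued $1$-form and a domain-dependent compatible almost complex structure. We require the following.
\begin{enumerate}[leftmargin=*]
\item Near each cut, the metric and the data are those of the corresponding unfolded strip with datum $D^0$.
\item If a seam has at least two sides, these sides are geodesics of the same length, and the metric is flat near them.
\item The $1$-forms vanish on the vectors tangent to the sides.
\end{enumerate}
\end{definition}

Pieces are considered up to isomorphism. In a smooth family of pieces, the neighborhoods in (1) and (2) are required to be locally uniform. The pieces of an admissible tree can be \emph{sewn} along their cuts, forgetting the functions $\kappa$ of the sewn ends. This operation is associative.

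\begin{lemma}\label{lem:pieces}
The simplicial set of smooth families of pieces of type $m$ over the standard simplices has the homology of a point.
\end{lemma}

\begin{proof}
We first deform a smooth family over a manifold $U$ to a fixed constant family. Choose a model polygon for each patch. Parametrize each side by arclength, and reparametrize it by a diffeomorphism which depends smoothly on its length and is an isometry near its endpoints. The normal exponential map then identifies a neighborhood of the boundary with that of the model. The group of diffeomorphisms of a disk which are the identity near the boundary is contractible \cite{Sma59}, so this identification extends to a trivialization of the family.

In this trivialization, the germs of metrics prescribed by (1) and (2) depend only on the lengths of the seams. Deform these lengths linearly to constants. The metrics with prescribed germs form a non-empty convex set, so a partition of unity lifts this deformation to one which ends at a fixed metric. The $1$-forms and the $\kappa$ vary in convex sets, and the almost complex structures in a contractible space. This gives the deformation, and shows that pieces exist.

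After two barycentric subdivisions, a cycle is carried by a subcomplex $P$ of a standard simplex in $\RR^N$. Let $\varphi\geq0$ be a smooth function which vanishes exactly on $(-\infty,\epsilon]$, with $\epsilon>0$ small, and put $g(x)_i=\varphi(x_i)/\sum_j\varphi(x_j)$. On a neighborhood $U$ of $P$, the map $g$ is smooth and takes its values locally in one simplex of $P$. On $P$, it is linearly homotopic to the identity within each simplex. The cycle is thus homologous to one which comes from a smooth family over $U$, and we conclude by the first part.
\end{proof}

\subsection{Foams and their solutions}

\begin{definition}[Foam]
A \emph{foam} of type $m$ is an admissible tree with composite $m$, together with a piece at each node and a number $\lambda_e\in[0,1]$ for each internal edge $e$. An edge with $\lambda_e=0$ may be collapsed by sewing. The foam is \emph{unbroken} if $\lambda_e<1$ for all $e$. Its \emph{components} are the unbroken foams obtained by cutting the edges with $\lambda_e=1$.
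\end{definition}

An $n$-simplex of $\X(m)$ is a tree with a smooth family of pieces and of numbers $\lambda_e$ over the standard $n$-simplex, where every edge on which $\lambda_e$ vanishes identically is collapsed. Grafting along an edge with $\lambda_e=1$ defines simplicial maps
\[\X(m)\times\X(m')\to\X(m\circ_im')\]
for all admissible composites. They are associative and equivariant.

Fix a smooth function $\beta:\RR\to[0,1]$ which vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. We complete an unbroken foam as follows, where $\rho$ is the distance to the cut.
\begin{itemize}[leftmargin=*]
\item To each external end we attach a half-infinite folded strip. It carries the datum $D^{\beta(\rho)}$, with $\kappa(\rho,t)$ added to the Hamiltonian.
\item At each internal edge we insert a folded strip of length $\ell=-\log(1-\lambda_e)$, called a \emph{neck}. It carries the datum $D^{\beta(\rho)\beta(\ell-\rho)}$, with $\beta(\ell)\big(\kappa(\rho,t)+\kappa'(\ell-\rho,t)\big)$ added to the Hamiltonian. Here $\kappa$ and $\kappa'$ come from the two adjacent pieces.
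\end{itemize}
A neck with $\ell\leq1$ carries the split datum $D^0$. The construction is therefore compatible with sewing, and smooth at $\ell=0$.

A \emph{solution} $u$ is a continuous map on each completed patch, which satisfies the perturbed Cauchy--Riemann equation on the polygons and on the folded strips, and converges to a chord on each external end. Along a seam, the values of $u$ at the points of equal arclength on the different sides must form a point of $L_v$. The \emph{energy} $E(u)$ is the topological one: the symplectic area, plus or minus the integrals of the Hamiltonians along the limiting chords. It is invariant under deformations and additive under gluing. It differs from the geometric energy by a curvature term. This term is bounded independently of the lengths of the necks, since the datum on a neck is constant at distance more than $2$ from its cuts.

\begin{proposition}\label{prop:analysis}\leavevmode
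\begin{enumerate}[leftmargin=*]
\item The linearized operator at a solution $u$ is Fredholm. For a smooth family of unbroken foams over a manifold $B$, the pairs $(b,u)$ are the zeros of a Fredholm section of index $\ind(u)+\dim B$. We call the family \emph{regular} if this section is transverse to zero.
\item Let $F_\nu$ be unbroken foams with the same tree, whose pieces and parameters converge to those of a foam $F$. A sequence of solutions $u_\nu$ on $F_\nu$ with bounded energy has a subsequence which converges to one solution on each component of $F$, together with Floer strips and bubbles. Energies and indices add up in the limit. A non-constant strip contributes at least $1$ to the index, and a non-constant bubble at least $2$.
\item In a regular family, an isolated solution followed by a Floer strip of index $1$ is the limit of exactly one end of the one-dimensional moduli space. Two isolated solutions in regular families over $B$ and $B'$, with a common chord on ends which are grafted, glue for every long enough neck to a unique nearby solution over $B\times B'$. This solution is regular.
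\end{enumerate}
\end{proposition}

\begin{proof}
These are the standard statements for surfaces with strip-like ends \cite[Sections 8--9]{Sei08} and for quilts \cite{WW15,MWW18}. We check that a foam has the same local models. A completed foam is covered by charts of three kinds: disks in the interior of a patch; half-disks along a seam, on which the flat collars combine the sheets of $u$ into one map to $(M_v,L_v)$; and folded strips, with target $(M_{\Gamma^+},L_{\Gamma^+},\Delta_{\Gamma^+})$. In each chart we have an ordinary perturbed Cauchy--Riemann equation in a closed manifold, with monotone Lagrangian boundary conditions. The charts can be chosen to overlap only where the data are split. The changes of charts then regroup factors and reflect strips, so they preserve the spaces $W^{1,p}$ and $L^p$. There is a subordinate partition of unity whose functions agree on all the sheets of each chart, and hence preserve the seam conditions.

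Adding up the local elliptic estimates, and the estimates on the ends given by non-degeneracy, for the operator and for its adjoint, gives Point~(1). For Point~(2), the geometric energy is bounded. Gromov compactness \cite{Fra08} applies in each chart, and Floer compactness applies on the ends and on the necks whose length tends to infinity. The bounds on indices follow from the regularity of $D^1$ and from monotonicity. In Point~(3), the approximate solution and the approximate right inverse are built with cut-off functions on one folded strip. The rest of the foam enters only through the right inverses and the local estimates, so the usual gluing theorem along a strip-like end applies.
\end{proof}

\subsection{Transversality}

A \emph{family} is a finite $\Delta$-complex $Y$ with a map to $\X(m)$ compatible with faces. A \emph{perturbation} $\eta$ of $Y$ assigns a smooth map $x\to\Kc_c$ to each simplex $x$ and to each end $c$ of each of its pieces. These maps must agree on faces, and must vanish on a face where the corresponding edge is collapsed. Automorphisms cause no ambiguity here, since every patch of a piece is connected to an external cut. For $\theta\in[0,1]$, we denote by $x^{\theta,\eta}$ the simplex obtained from $x$ by replacing each $\lambda_e$ by $\theta\lambda_e$ and each $\kappa$ by $\kappa+\eta$. It is unbroken for $\theta<1$, and it is a simplex of pieces for $\theta=0$.

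Take a simplex $x$, one end of one of its pieces, an element of $\Kc_c$ and a bump function in the interior of $x$. Their product extends to a perturbation of $Y$, by induction on the dimension. Choose countably many such perturbations, whose values are dense at every interior point and on every end. Their linear combinations with rapidly decreasing coefficients form a separable Banach space $\mathfrak{B}$ of perturbations.

\begin{lemma}\label{lem:generic}
Let $\theta_0<1$. For generic $\eta\in\mathfrak{B}$ and for every simplex $x$ of $Y$, the family $x^{\theta_0,\eta}$ is regular over the interior $\mathring x$, and the family $x^{\theta,(1-\theta)\eta}$ is regular over $\mathring x\times(0,1)$. A generic path of pairs $(\theta,\eta)$ with $\theta<1$ and with given endpoints also defines a regular family over $\mathring x\times(0,1)$.
\end{lemma}

\begin{proof}
By the Sard--Smale theorem, it suffices to show that the linearization becomes surjective when $\eta$ varies. Let $\xi$ be orthogonal to its image. On an external end, or on a neck with $\ell>1$, a variation of $\eta$ adds an arbitrary domain-dependent Hamiltonian vector field on the square $(\frac14,\frac34)^2$. So $\xi$ vanishes on this square, and then on the whole folded strip by unique continuation. On the rest of the foam, and near the cuts, the data are split. There $\xi$ satisfies a Cauchy--Riemann equation on each patch separately. Every connected component of this remaining region is adjacent to one of the preceding strips, because every patch of $m$ has a cut. Unique continuation gives $\xi=0$.
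\end{proof}

\section{Operations on Floer complexes}\label{sec:chains}

We define a complex of allowable chains of foams. We prove that it is acyclic (Proposition~\ref{prop:acyclic}) and that it acts on Floer complexes, strictly compatibly with grafting (Proposition~\ref{prop:count}).

\subsection{Allowable chains}

\begin{definition}[Defect]
The \emph{defect} $\delta(F)\in\mathbb{N}\cup\{\infty\}$ of an unbroken foam $F$ is the least $d\geq0$ such that every solution on $F$ has index at least $-d$. The defect of a foam is the sum of the defects of its components.
\end{definition}

\begin{definition}[Allowable chain]
A $d$-chain $y$ of $\X(m)$ is \emph{allowable} if $\delta\leq d$ at every point of every simplex of $y$, and $\delta\leq d-1$ at every point of every simplex of $\partial y$. Allowable chains form a subcomplex $\Pc(m)\subset C_\bullet(\X(m))$.
\end{definition}

The defect is additive under grafting. The shuffle product therefore restricts to associative and equivariant chain maps $\Pc(m)\otimes\Pc(m')\to\Pc(m\circ_im')$. Note that $\delta\leq n$ on a regular family of dimension $n$.

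\begin{proposition}\label{prop:acyclic}
The augmentation $\Pc(m)\to\FF$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
A generic piece has defect $0$, so the augmentation is onto. Let $z$ be an allowable $d$-cycle, of augmentation zero if $d=0$. Choose a generic perturbation $\eta$ of the simplices of $z$ and of their faces. Let $h(z)$ be the prism chain of the homotopy $x^{\theta,(1-\theta)\eta}$, so that $\partial h(z)=z+z'$ with $z'=z^{0,\eta}$. We have $\delta\leq d$ at $\theta=1$ by assumption. By Lemma~\ref{lem:generic}, we have $\delta\leq d$ at $\theta=0$ and $\delta\leq d+1$ for $0<\theta<1$. So $z'$ and $h(z)$ are allowable.

The cycle $z'$ consists of pieces, hence $z'=\partial b$ for a chain of pieces $b$ by Lemma~\ref{lem:pieces}. Choose a generic perturbation $\eta'$ of $b$, with prism operator $h'$. Then $\delta\leq d+1$ on $b^{0,\eta'}+h'(z')$, and the boundary of this chain is $z'$. It is thus allowable, and $z$ is a boundary in $\Pc(m)$.
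\end{proof}

\subsection{Counting solutions}

\begin{proposition}\label{prop:count}
There are chain maps
\[\Pc(m)\to\Hom\big(CF(c_1)\otimes\cdots\otimes CF(c_k),CF(c_0)\big),\quad y\mapsto[y],\]
which are equivariant and satisfy $[y\circ_iy']=[y]\circ_i[y']$ for all admissible composites.
\end{proposition}

\begin{proof}
Let $y$ be an allowable $d$-chain. Lift it to an allowable chain of a family $Y$, for instance the one formed by its simplices and their faces. Fix $E\in\RR$.

\emph{Step 1: a uniform bound.} For $(\theta,\eta)$ close enough to $(1,0)$, with $\theta<1$, the following holds.
\begin{itemize}
\item[$(\dagger)$] Every solution of energy at most $E$ has index at least $-d$ over $y^{\theta,\eta}$, and at least $1-d$ over $(\partial y)^{\theta,\eta}$.
\end{itemize}
Otherwise, Proposition~\ref{prop:analysis}(2) produces a foam of $y$ (resp.\ of $\partial y$) with solutions on its components of total index less than $-d$ (resp.\ $1-d$). This contradicts the bound on its defect.

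\emph{Step 2: definition.} Choose such a pair with $\eta$ generic. Consider the solutions of index $-d$ and energy at most $E$ over the simplices of $y^{\theta,\eta}$. By regularity they are isolated and lie over interior points. By $(\dagger)$, a sequence of them can neither break nor bubble, so there are finitely many. Counting each of them with weight $T^{E(u)}$ defines a linear map $[y]_E$.

Join two choices of $(\theta,\eta)$ by a generic path along which $(\dagger)$ holds. Over each simplex we obtain a compact one-dimensional manifold. It has no boundary point over the facets which occur in $\partial y$, by $(\dagger)$. Every other facet occurs an even number of times. So $[y]_E$ does not depend on $(\theta,\eta)$. It does not depend on $\mathfrak{B}$, since two such spaces lie in a third. It does not depend on $Y$, since perturbations can be pulled back from the image of $Y$. It is therefore additive in $y$. The maps $[y]_E$ are the truncations of a map $[y]$ with coefficients in $\Lambda$, which is clearly equivariant.

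\emph{Step 3: the differential.} The solutions of index $1-d$ and energy at most $E$ form one-dimensional manifolds. A bubble, or two strips, or a strip of index at least $2$, would leave a solution of index less than $-d$, which $(\dagger)$ forbids. By Proposition~\ref{prop:analysis}(3), the ends are therefore counted by $\partial[y]+[y]\partial$. The boundary points over the facets are counted by $[\partial y]$. Hence these two maps are equal.

\emph{Step 4: composition.} Let $y'$ be an allowable $d'$-chain, lifted to a family $Y'$. We compute $[y\circ_iy']$ on $Y\times Y'$ with its shuffle triangulation. Graft $y^{\theta,\eta}$ and $y'^{\,\theta,\eta'}$ along an edge with parameter $\lambda<1$. As in Step~1, the resulting chain satisfies $(\dagger)$ in degree $d+d'$ whenever $(\theta,\lambda,\eta,\eta')$ is close to $(1,1,0,0)$. As in Step~2, a small generic perturbation of it computes $[y\circ_iy']_E$.

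The energies of all solutions on the two factors are bounded below by some $-C$. Fix $\theta$ and generic $\eta,\eta'$ which also compute $[y]_{E+C}$ and $[y']_{E+C}$, and let $\lambda$ tend to $1$. By regularity, solutions on the two factors have indices at least $-d$ and $-d'$. So solutions of index $-d-d'$ and energy at most $E$ converge, without strips or bubbles, to pairs of isolated solutions. By Proposition~\ref{prop:analysis}(3), for $\lambda$ close to $1$ they are in bijection with the pairs of total energy at most $E$. Each of them is a regular zero in the interior of a product of two simplices. It thus contributes $1$ modulo $2$ after a small generic perturbation. This proves that $[y\circ_iy']$ and $[y]\circ_i[y']$ agree up to energy $E$, for every $E$.
\end{proof}

\subsection{Operations on homology}

By Propositions~\ref{prop:acyclic} and~\ref{prop:count}, a matching $m$ induces a map $HF(m)$ on Floer homology. It can be computed with any generic piece, and it is compatible with admissible composites.

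\begin{lemma}\label{lem:iso}
The identity matching $c\to c$ induces the identity. The matching given by an isomorphism $\Gamma_1\sqcup\cdots\sqcup\Gamma_k\cong\Gamma_0$ induces an isomorphism, for any choice of ends.
\end{lemma}

\begin{proof}
Suppose first that the output is the product of the input ends, and use a piece made of straight strips. The equation is then a continuation equation in $M_{\Gamma_0^+}$ from the datum $D^1$ to itself. It induces the identity of the Floer homology of the product. In particular, the identity matchings between two ends over the same graph induce mutually inverse maps. Composing with one of them gives the general case.
\end{proof}

We may hence write $HF(\Gamma)$ without specifying an end.

\section{K\"unneth functors and the tensor product of correspondences}\label{sec:tensor}

We rectify the action of allowable chains and obtain the K\"unneth functors. We then construct isomorphisms between graphs, and use them to prove that the square \eqref{eq:square} commutes.

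\subsection{The coherent K\"unneth theorem}

By Proposition~\ref{prop:operad}(1), the complexes $\Pc(o)$ for $o\in\Op$ form a dg operad without unit. Let $\Pc_+$ and $\Op_+$ be obtained from it and from $\FF[\Op]$ by freely adjoining units. The augmentation is a morphism $\Pc_+\to\Op_+$, and the Floer complexes form a $\Pc_+$-algebra $CF$.

\begin{proposition}\label{prop:rect}
There are an $\Op$-algebra $A$ in complexes over $\Lambda$ and quasi-isomorphisms of $\Pc_+$-algebras $CF\leftarrow B\rightarrow A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:operad}(2), the free $\Pc_+$-algebra on a collection of complexes $V$ is the direct sum of $V$ and of the complexes $\Pc(o)\otimes V(c_1)\otimes\cdots\otimes V(c_k)$, where $o$ runs over representatives of the orbits of operations. The free $\Op_+$-algebra has the same form, with $\FF$ in place of $\Pc(o)$. By Proposition~\ref{prop:acyclic}, the map from the first to the second is a quasi-isomorphism for every $V$.

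Consider the two-sided bar constructions of these monads,
\[CF\longleftarrow B\coloneqq\mathrm{Bar}(\Pc_+,\Pc_+,CF)\longrightarrow A'\coloneqq\mathrm{Bar}(\Op_+,\Pc_+,CF)\ .\]
They are algebras through the shuffle product. The left map is a quasi-isomorphism because of the extra degeneracy. The right map is a quasi-isomorphism in each simplicial degree, hence a quasi-isomorphism.

The identity matchings act on $A'$ by idempotents $p$. They induce the identity on homology by Lemma~\ref{lem:iso}. Every operation satisfies $p\circ o=o=o\circ(p,\ldots,p)$. So $A\coloneqq pA'$ is an $\Op$-algebra, and $p:A'\to A$ is a quasi-isomorphism of $\Op_+$-algebras.
\end{proof}

\begin{theorem}\label{thm:kunneth}
For every labeled set $S$ there is a strictly unital dg category $\F(S)$, whose objects are the $S$-graphs and whose morphism complexes compute $HF\la G,G'\ra$. Disjoint union, joining two legs with conjugate labels, and renaming legs extend to dg functors
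\[\boxtimes:\F(S)\otimes\F(T)\to\F(S\sqcup T),\qquad\F(S\sqcup\{s,s'\})\to\F(S),\qquad\F(S)\to\F(S')\ ,\]
with the following properties.
\begin{enumerate}[leftmargin=*]
\item Isomorphisms of $S$-graphs define isomorphisms in $\F(S)$, functorially. Two composites of the above functors and of permutations of tensor factors, which have the same effect on legs, are naturally isomorphic through the canonical isomorphisms of graphs. In particular $\boxtimes$ is associative and commutative, it commutes with joining legs, and all coherence diagrams commute.
\item The functor $\boxtimes$ is cohomologically fully faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\hom(G,G')=A(S,G,G',c)$. The identity matchings identify these complexes for different ends $c$. We define each structure map by a rewriting. An isomorphism $G\cong G'$ is a rewriting without input, and gives a cycle in $\hom(G,G')$. Composition replaces $G$ by $G'$, and then $G'$ by $G''$. The functor $\boxtimes$ replaces $G$ by $G'$ and $K$ by $K'$ inside $G\sqcup K$; the two possible orders give the same matching. The last two functors replace $G$ by $G'$ inside the graph whose legs have been joined or renamed.

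The axioms of dg categories and dg functors, and the functoriality and naturality in Point~(1), are equalities between composites of these maps. In each of them, the two sides pair the vertices of the inputs and of the output in the same way. They are thus the same operation of $\Op$, and act identically on $A$. Point~(2) follows from Lemma~\ref{lem:iso}, since $\la G\sqcup K,G'\sqcup K'\ra=\la G,G'\ra\sqcup\la K,K'\ra$.
\end{proof}

In particular, the composition of graphs is a dg functor $\F(T^-\sqcup U)\otimes\F(S^-\sqcup T)\to\F(S^-\sqcup U)$, which is coherently associative and compatible with $\boxtimes$.

\subsection{Moves}

Consider the following \emph{moves}, each of which turns an $S$-graph $G$ into an $S$-graph $\widetilde G$.
\begin{enumerate}[label=(M\arabic*)]
\item Delete a vertex without half-edges, if it is not the only vertex.
\item Split a vertex in two, if $L_v=L'\times L''$ for Lagrangians of the two factors given by a partition of its half-edges.
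\item Replace an edge labeled $M\times N$ by two parallel edges labeled $M$ and $N$.
\item Erase a diagonal vertex whose half-edges are not joined to each other and are not both legs.
\end{enumerate}
They extend to graphs the folding and the insertion of diagonals used in \cite{WW10}.

\begin{proposition}\label{prop:moves}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Two graphs related by a move are isomorphic in the homology category $H\F(S)$.
\item The functors $G\mapsto e_TG$, $G\mapsto Ge_S$ and $G\mapsto O\boxtimes G$ of $H\F(S^-\sqcup T)$ are naturally isomorphic to the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be an $S$-graph. For the first three moves, $\la X,G\ra$ and $\la X,\widetilde G\ra$ define the same manifold with the same pair of Lagrangians. For (M4), the first graph is a subdivision of the second. We can therefore choose ends over these two graphs with the same path of data. We take for $D^0$ the zero Hamiltonian and a fixed almost complex structure for each label, opposite on conjugate labels, and a product one on the edge concerned by (M3). The two complexes are then equal, which gives an isomorphism $\iota:HF\la X,G\ra\to HF\la X,\widetilde G\ra$.

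Consider a rewriting $o$ in which the vertices concerned by the move are born in such an input and survive until the output. Performing the move on this input and on the output gives a matching $\tilde o$. Choose a piece of type $o$ with zero $1$-forms, with the same constant almost complex structures, and with flat collars along all sides. It yields a piece of type $\tilde o$. For (M1) and (M2) we keep the same polygons. For (M3) we take two copies of the polygon of the edge. For (M4) we glue the two polygons adjacent to the diagonal seam; they are distinct, because they are the wires of two distinct edges or legs of the final graph. In all cases the two pieces have the same solutions, for all functions $\kappa$. Hence $\iota$ intertwines $HF(o)$ and $HF(\tilde o)$.

Applied to composition, this says that $\iota$ is natural in $X$. By the Yoneda lemma, $\iota(x)=u_G\circ x$ for an isomorphism $u_G:G\to\widetilde G$. This proves Point~(1).

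The moves (M1) and (M4) turn $e_TG$ into $G$. They turn the operation $(x,f)\mapsto(e_Tf)\circ x$, for $x:X\to e_TG$ and $f:G\to G'$, into the composition. Thus $u_{G'}\circ(e_Tf)\circ x=f\circ u_G\circ x$, and taking $x=\id$ shows that $u$ is natural. The other two functors are treated in the same way.
\end{proof}

Let $Q_{M,N}:\{M,N\}\to\{M\times N\}$ be the trivalent vertex whose Lagrangian is the diagonal of $M\times N$.

\begin{lemma}\label{lem:product}
The following hold up to isomorphism in the homology categories.
\begin{enumerate}[leftmargin=*]
\item The graphs $Q_{M,N}$ and $Q_{M,N}^-$ are inverse to each other.
\item For Lagrangians $L$ of $M_0^-\times M_1$ and $L'$ of $N_0^-\times N_1$, we have $Q_{M_1,N_1}(L\boxtimes L')\cong(L\times L')\,Q_{M_0,N_0}$. For Lagrangians $X$ of $M$ and $Y$ of $N$, we have $Q_{M,N}(X\boxtimes Y)\cong X\times Y$.
\item Every graph with one leg $M$ is a chain of two correspondences $\mathrm{pt}\to P\to M$.
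\end{enumerate}
\end{lemma}

\begin{proof}
In $Q^-Q$, split the edge by (M3) and both vertices by (M2). In $QQ^-$, merge the two edges. In both cases only chains of diagonal vertices remain, and (M1) and (M4) relate them to $e$.

In $Q(L\boxtimes L')$, merge the vertices $L$ and $L'$, then merge the two edges which join them to $Q$. Now $Q$ is a diagonal vertex, which we erase. We obtain one trivalent vertex with Lagrangian $L\times L'$. In $(L\times L')Q$, split the edge, split $Q$ into two diagonal vertices, and erase them. We obtain the same vertex. The first computation also applies to $X$ and $Y$.

For Point~(3), delete the vertices without half-edges and insert a diagonal vertex on each edge and on the leg. Merge the old vertices into one vertex and the new vertices into another. All edges are now parallel, and we merge them. This is the factorization of \cite{Wei11}.
\end{proof}

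By Point~(3), passing from chains to graphs adds no isomorphism class to the extended Fukaya category.

\subsection{Tensor product of \texorpdfstring{\Ainf}{A-infinity}-functors}

Let $L$ be a Lagrangian of $M_0^-\times M_1$, and choose an end for each pair of graphs. Consider the colored dg operad which encodes two \Ainf-categories, whose objects are the graphs with one leg $M_0$ and $M_1$, together with an \Ainf-functor given on objects by $X\mapsto LX$. It is the version with several objects of the operad $\mathrm{A}_\infty^2$ of \cite[Section 4.4]{LAM23}, whose generators are the top cells of the associahedra and of the multiplihedra. It maps to $\Op_+$: the generators $m_2$ go to the compositions, the generator $f_1$ goes to $f\mapsto Lf$, and the others go to zero.

\begin{definition}[Consistent system]
A \emph{consistent system} is a lift of this morphism to $\Pc_+$. We denote by $\Phi_L:\Fuk(M_0)\rightsquigarrow\Fuk(M_1)$ the \Ainf-categories and the \Ainf-functor that it defines on the Floer complexes.
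\end{definition}

By Proposition~\ref{prop:acyclic}, a lift can be constructed one generator at a time. So consistent systems exist, and their restrictions to the two categories may be prescribed.

\begin{example}
The usual constructions \cite{Sei08,MWW18} are of this form, for strips of width $2$ and metrics of product form near the seams. Their Floer data are split, so we take constant paths $D^r$ and $\kappa=0$. They use regular families of disks and of quilted disks over the associahedra and the multiplihedra, which are obtained by gluing near the boundary. Record the gluing necks by the parameters $\lambda_e$. Away from the boundary, let these parameters decrease to $0$ by absorbing the necks into the adjacent pieces, which does not change the equations. Choose fundamental chains of the polytopes inductively, so that they restrict to shuffle products on the facets. These chains are allowable by regularity. Their counts are the usual ones, because the isolated solutions are regular and lie over the interior.
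\end{example}

\begin{theorem}\label{thm:square}
Choose any consistent systems, and define tensor products by the diagonals of \cite{LAM23}, or by any other diagonal on $\mathrm{A}_\infty^2$.
\begin{enumerate}[leftmargin=*]
\item The \Ainf-category $\Fuk(M)$ is quasi-equivalent to $\F(M)$, and $\Phi_L$ corresponds to $X\mapsto LX$.
\item There are cohomologically fully faithful \Ainf-functors $\Fuk(M)\otimes\Fuk(N)\rightsquigarrow\Fuk(M\times N)$, which send a pair of Lagrangians to an object isomorphic to their product.
\item With these functors as vertical arrows, the square \eqref{eq:square} commutes up to natural quasi-isomorphism, for all $L$ and $L'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Pull back the maps of Proposition~\ref{prop:rect} along a consistent system. We obtain strict \Ainf-functors $\Fuk(M)\leftarrow B(M)\to\F(M)$, which are the identity on objects and quasi-isomorphisms on morphisms. They commute strictly with the \Ainf-functors attached to $L$. Chains of positive degree act by zero on $A$, so the structure induced on the right is the dg structure of Theorem~\ref{thm:kunneth}. This proves Point~(1).

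A tensor product defined by a diagonal is natural with respect to such strict morphisms, and it preserves quasi-isomorphisms because $\Lambda$ is a field. For dg categories and dg functors it is the ordinary tensor product. Indeed, each term in the diagonal of a generator of positive degree has a factor of positive degree, which acts by zero. The two rows of \eqref{eq:square} are thus connected, by strictly commuting quasi-equivalences, to the dg functors
\[(X,Y)\mapsto(LX,L'Y)\qquad\text{and}\qquad Z\mapsto(L\times L')Z\ .\]
A quasi-equivalence of cohomologically unital \Ainf-categories over a field has an inverse up to natural quasi-isomorphism \cite[Theorem 2.9]{Sei08}. It therefore suffices to prove Points~(2) and~(3) for the categories $\F$.

Define the K\"unneth functor by $(X,Y)\mapsto Q_{M,N}(X\boxtimes Y)$. Point~(2) follows from Theorem~\ref{thm:kunneth}(2), Proposition~\ref{prop:moves}(2) and Lemma~\ref{lem:product}. By Theorem~\ref{thm:kunneth}(1), the two composites in the square are isomorphic to the functors $(X,Y)\mapsto W(X\boxtimes Y)$ for
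\[W=Q_{M_1,N_1}(L\boxtimes L')\qquad\text{and}\qquad W=(L\times L')\,Q_{M_0,N_0}\ .\]
By Lemma~\ref{lem:product}(2), there is a cycle between these two graphs which is invertible in homology. Since the composition of graphs is a dg functor of both variables, this cycle defines a natural quasi-isomorphism between the two composites.
\end{proof}

\section{Symmetric monoidal structure and duality}\label{sec:symp}

We assemble the categories $\F(S)$ into a symmetric monoidal $(\infty,2)$-category, and prove that it has duals. Only the units are missing from Theorem~\ref{thm:kunneth}, and we first recall why their existence is a property.

\subsection{Quasi-units}

We use the following three results.
\begin{enumerate}[label=(R\arabic*)]
\item Change of enrichment gives a lax symmetric monoidal functor $\mathrm{N}$, from the $(2,1)$-category of dg categories with $\otimes$ to $\infty$-categories with $\times$. It sends quasi-equivalences to equivalences, and the homotopy category of $\mathrm{N}\mathcal{C}$ is $H_0\mathcal{C}$ \cite[Section 5.7]{GH15}.
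\item In an $\infty$-category with finite limits, forgetting degeneracies identifies category objects with the non-unital category objects which have a quasi-unit, and the morphisms which preserve quasi-units \cite[Section 4]{Hau21}. A quasi-unit is a family of endomorphisms such that left and right composition with it are equivalent to the identity.
\item A non-unital commutative algebra in a symmetric monoidal $\infty$-category, which has a quasi-unit, extends in an essentially unique way to a commutative algebra \cite[Section 5.4.4]{Lur17}.
\end{enumerate}
To recognize a quasi-unit $e$, it is enough to know that $ee\simeq e$ and that composition with $e$ on either side is an equivalence. Indeed, an equivalence $f$ with $ff\simeq f$ is equivalent to the identity.

\subsection{Lagrangian correspondences and full dualizability}

\begin{theorem}\label{thm:symp}
There is a symmetric monoidal $(\infty,2)$-category $\Symp$ with the following properties.
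\begin{enumerate}[leftmargin=*]
\item Its objects are the finite sequences of labels, and $\Hom(S,T)=\mathrm{N}\F(S^-\sqcup T)$. Composition is the composition of graphs. The tensor product is given by concatenation and by $\boxtimes$, and $M\otimes N\simeq M\times N$.
\item Every object $S$ has the dual $S^-$. Every $1$-morphism $G:S\to T$ has $G^-:T\to S$ as left and right adjoint. In particular, every object is fully dualizable.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} Let $\mathrm{Ob}_n$ be the set of finite sequences of labels, each entry of which is marked by an element of $\{1,\ldots,n\}$. Write $S_i$ for the subsequence of $S$ marked by $i$. We put
\[\mathcal{C}_{n,p}\coloneqq\coprod_{S^0,\ldots,S^p\in\mathrm{Ob}_n}\ \prod_{j=1}^p\prod_{i=1}^n\mathrm{N}\F\big((S_i^{j-1})^-\sqcup S_i^j\big)\ .\]
A surjective map of pointed sets $\{*,1,\ldots,n\}\to\{*,1,\ldots,n'\}$ acts on $\mathrm{Ob}_n$ by changing the marks and deleting the entries sent to $*$. It acts on the factors by projections and by $\boxtimes$. An injective increasing map $[p']\to[p]$ acts by projections and by composition of graphs. By Theorem~\ref{thm:kunneth}(1) and (R1), this makes $\mathcal{C}_{n,p}$ a functor of both variables.

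For fixed $n$, it is a non-unital category object in $\infty$-categories, with a set of objects. By Proposition~\ref{prop:moves}, the graphs $e_{S_i}$ form a quasi-unit. The maps which change $n$ preserve it, since $e_S\boxtimes e_T\cong e_{S\sqcup T}$ by (M1). Applying (R2) and completing, we obtain $(\infty,2)$-categories $\mathcal{C}_n$ with the same morphism categories, functorially in $n$. The Segal map $\mathcal{C}_n\to(\mathcal{C}_1)^n$ is surjective on objects and an equivalence on morphism categories. So $\Symp\coloneqq\mathcal{C}_1$ is a non-unital commutative algebra in $(\infty,2)$-categories.

The empty sequence satisfies $\emptyset\otimes\emptyset=\emptyset$. Tensoring with it fixes the objects and acts by $O\boxtimes-$ on morphism categories, so it is an equivalence by Proposition~\ref{prop:moves}(2). By (R3), $\Symp$ is symmetric monoidal with unit $\emptyset$. The equivalence $M\otimes N\simeq M\times N$ is $Q_{M,N}$.

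\emph{Duals.} The graph $e_S$ can be read as a morphism $S\otimes S^-\to\emptyset$ and as a morphism $\emptyset\to S^-\otimes S$. Each zigzag composite consists of vertices without half-edges and of one chain of diagonal vertices for each $s\in S$. By (M1) and (M4), it is isomorphic to the identity.

\emph{Adjoints.} We work in the homotopy bicategory. For $X:U\to S$ and $Y:U\to T$, the closed graphs $\la GX,Y\ra$ and $\la X,G^-Y\ra$ are canonically isomorphic, since both are obtained by joining $X^-$, $G^-$ and $Y$. Lemma~\ref{lem:iso} gives an isomorphism
\[\psi:HF\la GX,Y\ra\to HF\la X,G^-Y\ra\ .\]
For $f:X'\to X$, $g:Y\to Y'$ and $Z:U'\to U$, we have
\[\psi(a\circ Gf)=\psi(a)\circ f,\qquad\psi(g\circ a)=G^-g\circ\psi(a),\qquad\psi(aZ)=\psi(a)Z\ .\]
Indeed, composites with the matching of an isomorphism are always admissible, and the two sides of each equality have the same matching. In the first one, the two copies of $X$ in the inputs are paired. In the second one, the two copies of $Y$ are paired. In the third one, the two copies of $Z$ in the output are paired. All other vertices pass from the inputs to the output.

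The first two equalities say that $\varepsilon_Y\coloneqq\psi^{-1}(\id):GG^-Y\to Y$ exhibits $G^-Y$ as a right lifting of $Y$ through $G$. The third one gives $\varepsilon_YZ=\varepsilon_{YZ}$. For $Y=e_T$, we find that $G^-$ is an absolute right lifting of the identity through $G$. This means that it is right adjoint to $G$ \cite[Proposition 2]{SW78}. Exchanging $G$ and $G^-$ shows that it is also left adjoint to $G$.
\end{proof}

The functor $\Hom(\emptyset,-)$ is lax symmetric monoidal and sends $M$ to $\mathrm{N}\F(M)$. The square \eqref{eq:square} is the naturality square of its structure map.

\section{Further applications}\label{sec:appl}

We compute traces in $\Symp$. We then give a condition under which the K\"unneth functors are Morita equivalences.

\subsection{Traces and extended field theories}

For $G:S\to S$, let $\widehat G$ be the closed graph obtained by joining corresponding legs.

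\begin{proposition}\label{prop:trace}
The functor $\hom(O,-)$ is a Morita equivalence between $\F(\emptyset)$ and $\Lambda$. It sends the trace of $G$ in $\Symp$ to a complex with homology $HF(\widehat G)$. In particular, the trace of a Lagrangian $L$ of $M^-\times M$ is $HF(L,\Delta_M)$, and the dimension of $M$ is the vector space $QH(M;\Lambda)$.
\end{proposition}

\begin{proof}
Vertices without half-edges do not enter the equations. Up to such vertices, the composition $HF\la O,\Gamma\ra\otimes HF\la\Gamma,O\ra\to HF\la\Gamma,\Gamma\ra$ is induced by an isomorphism of graphs, so it is bijective by Lemma~\ref{lem:iso}. The identity of $\Gamma$ hence factors through a finite sum of copies of $O$, and $HF\la O,O\ra=\Lambda$. This proves the first claim. The trace of $G$ reduces to $\widehat G$ by (M1) and (M4). For a single vertex $L$, the two Lagrangians attached to $\widehat L$ are $L$ and $\Delta_M$. Finally $HF(\Delta_M,\Delta_M)$ is the Hamiltonian Floer homology of $M$, which is its quantum cohomology \cite{PSS96}.
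\end{proof}

\begin{remark}
Granting the cobordism hypothesis \cite{Lur09}, Theorem~\ref{thm:symp} attaches to every closed monotone symplectic manifold $M$ a fully extended framed two-dimensional field theory. It sends the point to $M$, and the circle which computes the dimension to $QH(M;\Lambda)$. In the approach of \cite{Cos07}, the circle is sent to the Hochschild homology of the Fukaya category, which agrees with quantum cohomology only if $M$ has enough Lagrangians. We have not compared the operations of our theory with Gromov--Witten invariants.
\end{remark}

\subsection{Morita equivalences}

Resolutions of the diagonal by product Lagrangians were exploited in \cite{AS10,Gan13}. With Theorem~\ref{thm:kunneth} at hand, their consequences become formal.

\begin{proposition}
Suppose that $\Delta_M$ is split-generated by objects $X\boxtimes Y$ with $X\in\F(M^-)$ and $Y\in\F(M)$.
\begin{enumerate}[leftmargin=*]
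\item The functor $\boxtimes:\F(M)\otimes\F(T)\to\F(M\sqcup T)$ is a Morita equivalence for every $T$.
\item The category $\F(M)$ is dualizable up to Morita equivalence. For every $G:M\to M$, the trace of the functor $X\mapsto GX$, that is, the Hochschild homology of its graph bimodule, is $HF(\widehat G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
An object $Z$ of $\F(M\sqcup T)$ is isomorphic to $\Delta_MZ$. It is therefore split-generated by the objects $Y\boxtimes(XZ)$. Together with Theorem~\ref{thm:kunneth}(2), this proves Point~(1).

In the Morita homotopy category, $\Delta_M$ then defines a morphism $\Lambda\to\F(M^-)\otimes\F(M)$, and joining legs defines a morphism $\F(M)\otimes\F(M^-)\to\F(\emptyset)\simeq\Lambda$. By Theorem~\ref{thm:kunneth}(1), the zigzag composites are the compositions with $\Delta_M$. These are idempotent equivalences, hence identities. In the same way, the trace of $X\mapsto GX$ is obtained by joining the legs of $G\Delta_M\cong G$, and we conclude by Proposition~\ref{prop:trace}.
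\end{proof}

\end{document}
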